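\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\D}{\mathcal D}
\newcommand{\BB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}

\title{Sharp Rates and Functional Limits for the\\
Nodal Statistics of Planar Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

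\begin{document}
\maketitle

\begin{abstract}
Nourdin, Peccati and Rossi proved that the nodal length and the number of phase singularities of Berry's planar random wave in a smooth convex domain are asymptotically Gaussian as the energy $E$ diverges. We determine the exact speed of this convergence, on every bounded set of finite perimeter and positive area. The Kolmogorov and Wasserstein distances to the normal law, and for the length also the total variation distance, are asymptotic to explicit positive multiples of $(\log E)^{-3/2}$. The best previous upper bounds were of order $(\log E)^{-1/2}$, in Wasserstein distance. More precisely, we identify the law of both statistics up to an error $E^{-\delta}$: it is that of a Gaussian variable plus an independent quadratic form in Gaussian variables, with explicit coefficients. This gives Edgeworth expansions of every order. We also prove that both statistics, indexed by rectangles, converge to the Wiener sheet in the Skorohod space, which answers a question of Peccati and Vidotto.
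\end{abstract}

\section{Introduction}

This paper concerns the high-energy fluctuations of the zero sets of real and complex planar random waves. Its starting point is the pair of Central Limit Theorems (CLTs) in \cite{NPR}. We find their exact rate (Theorem \ref{t:rate}), describe the underlying laws to polynomial accuracy (Theorem \ref{t:law}), and prove their functional versions (Theorem \ref{t:sheet}).

\medskip
\noindent{\bf Some conventions.} We write $d_K,d_W,d_{TV}$ for the Kolmogorov, $1$-Wasserstein and total variation distances. The variables $Z,Z_0,Z_1,\dots$ are independent standard Gaussians, $\mathfrak n$ is their density, and $H_m$ is the $m$th Hermite polynomial. We put $\la z\ra=1+|z|$ and $\widehat\ph(\xi)=\int e^{-i\la x,\xi\ra}\ph(x)dx$. The letters $C,c,\delta$ denote positive constants that may change from line to line and never depend on the parameters $R,s,t$ introduced below. The parameter $R$ is always large.

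\subsection{Berry's Random Wave Model}

Let $b,\widehat b$ be independent smooth centered Gaussian fields on $\R^2$ with covariance $J_0(|x-y|)$, see \cite{Berry}. For $E>0$ set $R=2\pi\sqrt E$, $B_E(x)=b(Rx)$ and $\widehat B_E(x)=\widehat b(Rx)$. The nodal statistics of a bounded Borel set $\D$ are
\[
\mathcal L_E={\rm length}\big(B_E^{-1}(0)\cap\D\big),\qquad
\mathcal N_E=\#\big(B_E^{-1}(0)\cap\widehat B_E^{-1}(0)\cap\D\big).
\]
We treat them together, using an index $d\in\{1,2\}$. For $d=1$, let $\nu$ be the length measure on $\{b=0\}$. For $d=2$, let $\nu$ be the counting measure on $\{b=\widehat b=0\}$. Given a bounded, compactly supported Borel function $\ph$, put $\ph_R=\ph(\cdot/R)$ and
\[
F_R=F_R(\ph)=\frac{\nu(\ph_R)-\E[\nu(\ph_R)]}{R},\qquad \sigma_R^2=\var(F_R).
\]
Thus $F_R(1_\D)$ equals $\mathcal L_E-\E[\mathcal L_E]$ if $d=1$, and $(\mathcal N_E-\E[\mathcal N_E])/R$ if $d=2$. In this notation, \cite[Theorems 1.1 and 1.4]{NPR} state that, if $\D$ is a $C^1$ convex body and $\ph=1_\D$, then
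\begin{equation}\label{e:NPR}
\sigma_R^2\sim\alpha_d\area(\D)\log R,\qquad
\alpha_1=\frac1{256\pi},\quad\alpha_2=\frac{11}{64\pi^3},
\end{equation}
and $F_R/\sigma_R$ converges in distribution to $Z$.

\subsection{Main results}

Assume that $\ph$ also has bounded variation. For $\ell=1,2$, let $\BB_\ell$ be the operator on $L^2(\R^2)$ with kernel
\[
\BB_\ell(\xi,\eta)=\frac{\widehat\ph(\xi-\eta)}{(2\pi)^2}\,
\frac{\cos\big(\ell(\arg\xi-\arg\eta)\big)}{\sqrt{|\xi||\eta|}},
\]
and define
\begin{equation}\label{e:A}
A=-\frac{1}{4\sqrt2}\,\BB_2\quad(d=1),\qquad
A=\frac1{4\pi}\big((-4\BB_1)\oplus(-2\BB_2)\oplus\BB_2\oplus\BB_2\big)\quad(d=2).
\end{equation}
We shall see that $A$ is compact and self-adjoint, and that its eigenvalues $\lambda_1,\lambda_2,\dots$, listed by decreasing modulus, satisfy $|\lambda_j|\le Cj^{-1/2}$. In particular $\kappa:=\tr A^3$ is well defined.

\begin{theorem}\label{t:rate}
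Let $\D$ be a bounded Borel set of finite perimeter and positive area, and let $\ph=1_\D$. Then $\kappa<0$. Let $W_E$ be $\mathcal L_E$ (for $d=1$) or $\mathcal N_E$ (for $d=2$), normalized to have mean zero and variance one, and put
\[
\varrho_E=\frac{|\kappa|}{6\sqrt{2\pi}}\Big(\frac{\alpha_d}{2}\area(\D)\log E\Big)^{-3/2}.
\]
Then, as $E\to\infty$,
\[
d_K(W_E,Z)\sim\varrho_E,\qquad d_W(W_E,Z)\sim\frac4{\sqrt e}\,\varrho_E .
\]
For the nodal length one also has $d_{TV}(W_E,Z)\sim(1+4e^{-3/2})\,\varrho_E$.
\end{theorem}

Since $\mathcal N_E$ is integer-valued, the last assertion has no analogue for $d=2$. Theorem \ref{t:rate} follows from a much finer approximation. Define
\begin{equation}\label{e:Phi}
\Phi(t)=\prod_{j\ge1}(1-it\lambda_j)^{-1/2}e^{-it\lambda_j/2+t^2\lambda_j^2/4},
\end{equation}
and write its Taylor series at the origin as $1+\sum_{m\geq3}p_m(it)^m$. Note that $p_3=\kappa/6$.

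\begin{theorem}\label{t:law}
Let $d\in\{1,2\}$, and let $\ph$ be bounded, compactly supported, of bounded variation, and not a.e.\ zero. There is a real number $c_d(\ph)$ such that
\begin{equation}\label{e:var}
\sigma_R^2=\alpha_d\|\ph\|_2^2\log R+c_d(\ph)+O(R^{-1/2}).
\end{equation}
There are $\epsilon,\delta>0$, depending on $\ph$, such that for $N=\lfloor R^\epsilon\rfloor$ the variable
\[
Y_R=\Big(\sigma_R^2-\frac12\sum_{j\le N}\lambda_j^2\Big)^{1/2}Z_0+\frac12\sum_{j\le N}\lambda_j(Z_j^2-1)
\]
satisfies
\begin{equation}\label{e:poly}
d_K(F_R,Y_R)+d_W(F_R,Y_R)\le CR^{-\delta},
\quad\text{and}\quad d_{TV}(F_R,Y_R)\le CR^{-\delta}\ \text{ if }d=1.
\end{equation}
For every $m\ge3$, uniformly in $x\in\R$,
\begin{equation}\label{e:edge}
\P(F_R\le\sigma_Rx)=\P(Z\le x)-\mathfrak n(x)\sum_{l=3}^m\frac{p_l}{\sigma_R^{l}}H_{l-1}(x)+O(\sigma_R^{-m-1}).
\end{equation}
\end{theorem}

Our last result is a functional CLT. For $\mathbf t\in\R_+^2$, let $\D_{\mathbf t}=[0,t_1]\times[0,t_2]$.

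\begin{theorem}\label{t:sheet}
For $d=1,2$, the process $\{F_R(1_{\D_{\mathbf t}})/\sqrt{\alpha_d\log R}:\mathbf t\in[0,1]^2\}$ converges in distribution, in the Skorohod space $D([0,1]^2)$, to the standard Wiener sheet.
\end{theorem}

\begin{remark}
The rates in Theorem \ref{t:rate} are exact. On the other hand, we do not determine the best exponent $\delta$ in \eqref{e:poly}, and we do not prove a local limit theorem for $\mathcal N_E$.
\end{remark}

\subsection{Further related work}

\noindent{\bf Rates of convergence.} Marinucci, Rossi and Wigman \cite{MRW} bounded the Wasserstein distance by $O((\log\ell)^{-1/2})$ for the nodal length of random spherical harmonics of degree $\ell$. Vidotto \cite{V} adapted their reduction principle to $\mathcal L_E$ and obtained a CLT in Wasserstein distance. Smutek \cite{S} proved the Wasserstein bound $O((\log E)^{-1/2})$ for $\mathcal N_E$, in a more general two-energy model. We know of no earlier bound with a better exponent, no lower bound, and no CLT in total variation for $\mathcal L_E$.

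\medskip
\noindent{\bf Functional limits.} Peccati and Vidotto \cite{PV} proved the finite-dimensional convergence in Theorem \ref{t:sheet} and, for the length, the functional convergence of the fourth chaotic projection. They left tightness open. The problem is Question A in Notarnicola, Peccati and Vidotto \cite{NPV}, where the second chaos and discretized versions of the process are treated. What was missing is a maximal inequality for the higher chaoses, which we prove in Section \ref{ss:sheet}.

\medskip
\noindent{\bf Quadratic functionals.} Gass, Peccati and Stecconi \cite{GPS} showed that observables of Berry's field dominated by the second chaos converge to a fractional Gaussian field of index $1/2$, built from white noise on the space of lines. Nodal statistics are not in that class. However, the weight $|\xi|^{-1/2}$ in $\BB_\ell$ is that of the same field, and the non-Gaussian part of $Y_R$ can be viewed as a truncated Wick square of direction-dependent versions of it.

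\section{Outline of the paper}

\subsection{On the proofs of the main results}

As in \cite{NPR}, we decompose $F_R=F_R[2]+F_R[4]+G$, where $F_R[q]$ is the projection onto the $q$th Wiener chaos and $G$ collects the chaoses of order at least six. The first term is polynomially small. The term $G$ has bounded variance, and discarding it costs $1/\sigma_R$. This is the source of the rate $(\log E)^{-1/2}$ in earlier work.

We keep $G$, and show that up to polynomially small errors it acts as an independent Gaussian summand. We regard the kernel of $F_R[4]$ as an operator $K$ on two-tensors. Two integrations by parts, the second involving the resolvent of $K$, give a closed differential equation for the characteristic function of $F_R$. The Hilbert--Schmidt norm of $K$ diverges, and this produces the logarithm in \eqref{e:NPR}. In the Schatten class of order three, however, $12K$ converges to $A$ up to unitary equivalence, and this produces $\Phi$.

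\subsection{Further comparison with previous work}

From \cite{NPR} we take the chaotic expansions, the local Kac--Rice bounds and the values of $\alpha_d$. We use Malliavin calculus as in \cite{NP}. Within a fixed chaos, the third and fourth cumulants determine the optimal rate \cite{NPopt}, but that result does not cover $F_R$. Differential equations for characteristic functions go back to Tikhomirov \cite{T}, and an approximation such as \eqref{e:cf} below is a local form of mod-Gaussian convergence \cite{JKN}. Analyzing a chaotic variable along directions lying in lower chaoses is the theme of \cite{HMP}. The iterated integration by parts in Lemma \ref{l:gamma} is in the spirit of \cite{NZ}. The passage to total variation follows the scheme of \cite{NPoly}, and the Malliavin regularity of nodal volumes was studied in \cite{AP,PS}.

\subsection{Plan}

Section \ref{s:chaos} fixes the chaotic expansions. Sections \ref{s:two}, \ref{s:four} and \ref{s:high} deal with the second, fourth and higher order components. The theorems are proved in Section \ref{s:proofs}. Two technical lemmas are proved in Appendices \ref{a:OU} and \ref{a:TV}.

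\section{Nodal statistics and Wiener chaos}\label{s:chaos}

Fix $M\ge1$ such that $|\ph|\le M$, the support of $\ph$ lies in $\{|x|\le M\}$, and the measure $\nabla\ph$ has total mass at most $M$. In Sections \ref{s:chaos}--\ref{s:high}, constants depend on $\ph$ only through $M$. We shall use the bounds
\begin{equation}\label{e:BV}
|\xi||\widehat{\ph_R}(\xi)|\le CR,\qquad
\|\ph_R(\cdot+h)-\ph_R\|_2^2\le CR|h|.
\end{equation}

\subsection{Covariances}

Let $n=3d$. Let $X(x)$ be $(b,\sqrt2\nabla b)(x)$ if $d=1$, and $(b,\sqrt2\nabla b,\widehat b,\sqrt2\nabla\widehat b)(x)$ if $d=2$. It is a standard Gaussian vector in $\R^n$. We realize the fields through an isonormal process on the real Hilbert space $\HH$ of functions $u\in L^2(\mathbb S^1,d\theta/2\pi;\mathbb C^d)$ such that $u(-\theta)=\overline{u(\theta)}$. Then $\la X(x),y\ra=I_1(V_xy)$ for an isometry $V_x:\R^n\to\HH$, and
\[
\rho(x-y):=\E[X(x)X(y)^T]=V_x^*V_y=\int_{\mathbb S^1}e^{i\la x-y,\theta\ra}\Pi(\theta)\frac{d\theta}{2\pi},
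\]
where $\Pi(\theta)=I_d\otimes\zeta(\theta)\zeta(\theta)^*$ and $\zeta(\theta)=(1,i\sqrt2\theta)\in\mathbb C^3$. For some $p>0$, the operator norm of $\rho$ satisfies
\begin{equation}\label{e:rho}
|\rho(z)|\le C\la z\ra^{-1/2},\qquad |\rho(z)|\le1-c\min(|z|,1)^p.
\end{equation}
The first bound is the decay of Bessel functions. For the second, note that $(X(0),X(z))$ is nondegenerate for $z\ne0$, because $\theta\mapsto e^{i\la z,\theta\ra}$ is not a quotient of trigonometric polynomials. Hence $\det(I-\rho\rho^T)$, which is at most $1-|\rho|^2$, is an analytic function of $|z|$ that vanishes only at $0$.

By stationarity, $\E[\nu(f)\nu(f')]=\iint f(x)f'(x+z)\,dx\,\mu(dz)$ for a measure $\mu$. The Kac--Rice formula gives, on bounded sets,
\begin{equation}\label{e:KR}
\mu(dz)=\mathfrak m(z)dz+1_{\{d=2\}}\frac{\delta_0(dz)}{4\pi},\qquad
0\le\mathfrak m(z)\le\frac C{|z|};
\end{equation}
see \cite[Section 7.1 and Appendices A, C]{NPR}. Indeed, given $b(0)=b(z)=0$, the covariance matrix $\Omega$ of $\nabla b(0)$ is bounded and has determinant $O(|z|^2)$. Moreover, $\mathfrak m$ is at most $C(1-J_0^2)^{-1/2}$ if $d=1$, and at most $C\det\Omega/(1-J_0^2)$ if $d=2$.

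\subsection{Chaotic expansions}

We denote by $D$, $L$ and $P_s$ the Malliavin derivative, the Ornstein--Uhlenbeck generator and its semigroup. We also write $P_s$ for the same semigroup on $\R^n$. A multiple integral $I_q$ of a non-symmetric tensor means that of its symmetrization. Put
\[
\Gamma(U,U')=\la-DL^{-1}U,DU'\ra_\HH ,
\]
so that $\E[Uf(U')]=\E[\Gamma(U,U')f'(U')]$ for centered $U$ \cite[Theorem 2.9.1]{NP}.

Formally, $\nu(dx)=g(X(x))dx$, where
\[
g(u,v)=\delta_0(u)|v|/\sqrt2\quad(d=1),\qquad
g(u,v,\widehat u,\widehat v)=\delta_0(u)\delta_0(\widehat u)|\det(v,\widehat v)|/2\quad(d=2).
\]
Let $c_q\in(\R^n)^{\otimes q}$ be the Gaussian mean of the distribution $\nabla^qg/q!$. It vanishes for odd $q$. By \cite[Section 3.2]{NPR},
\begin{equation}\label{e:exp}
\nu(f)[q]=\int f(x)I_q(V_x^{\otimes q}c_q)\,dx
\end{equation}
when $f$ is the indicator of a disc. By \eqref{e:KR}, $\|\nu(f)\|_2\le C\|f\|_2$ for $f$ supported in a fixed ball. So \eqref{e:exp} extends by density to all bounded compactly supported $f$. In particular,
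\[
F_R[q]=I_q(k_q),\qquad k_q=R^{-1}\int\ph_R(x)V_x^{\otimes q}c_q\,dx .
\]
For $s\le1$, Mehler's formula shows that $P_sg$ is smooth and has squared Gaussian $L^2$ norm at most $C/s$. Taking $s=1/q$ gives $q!\|c_q\|^2\le Cq$. Therefore the covariance kernel of the $q$th component satisfies
\begin{equation}\label{e:Cq}
\mathcal C_q(z):=q!\la c_q,\rho(z)^{\otimes q}c_q\ra,\qquad
|\mathcal C_q(z)|\le Cq|\rho(z)|^q\quad(q\geq 1).
\end{equation}

\section{Second chaotic components and the variance}\label{s:two}

\begin{lemma}\label{l:var}
One has
\[
\var(F_R[2])\le CR^{-1/2},\qquad
\var(F_R[4])\le C\|\ph\|_2^2\log R,\qquad
\var(G)\le C\|\ph\|_2^2,
\]
and \eqref{e:var} holds.
\end{lemma}

\begin{proof}
By \cite[Section 4]{NPR}, the density of the second chaotic component is a multiple of $|\nabla b|^2-b^2=\frac12\Delta(b^2)$, plus the same term in $\widehat b$ if $d=2$. The sum of two independent uniform unit vectors has density proportional to $|\xi|^{-1}(4-|\xi|^2)^{-1/2}$. Hence
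\[
\var(F_R[2])=\frac{C}{R^2}\int_{|\xi|<2}\frac{|\xi|^3|\widehat{\ph_R}(\xi)|^2}{\sqrt{4-|\xi|^2}}\,d\xi .
\]
Averaging the second bound in \eqref{e:BV} over $|h|\le1$ gives $\int_{|\xi|<2}|\xi|^2|\widehat{\ph_R}|^2\le CR$. So the region $|\xi|<2-1/R$ contributes $O(R^{3/2})$ to the integral. The rest contributes $O(R^{3/2})$ by the first bound in \eqref{e:BV}.

Let $\gamma(h)=\int\ph(x)\ph(x+h)dx$. This function is Lipschitz and compactly supported, and $|\gamma|\le\gamma(0)=\|\ph\|_2^2$. We have
\[
\var(F_R[4])=\int\gamma(z/R)\,\mathcal C_4(z)dz,\qquad
\var(G)=\int\gamma(z/R)\,\mu_G(dz),
\]
where $\mu_G=\mu-(c_0^2+\mathcal C_2+\mathcal C_4)dz$. On $\{|z|\ge1\}$, this measure has density $\sum_{q\ge6}\mathcal C_q=O(|z|^{-3})$, by \eqref{e:rho} and \eqref{e:Cq}. So $\mu_G$ is finite. This proves the remaining two bounds, and also
\[
\var(G)=\gamma(0)\mu_G(\R^2)+O(R^{-1}\log R).
\]

The kernel $\mathcal C_4$ is radial. By the asymptotics of Bessel functions, it equals $r^{-2}(a+P(r))+O(r^{-3})$ at $|z|=r\geq1$, where $a$ is a constant and $P$ is a trigonometric polynomial with mean zero. Pass to polar coordinates and integrate the term containing $P$ by parts, using $\int_r^\infty P(y)\,dy/y=O(1/r)$. This gives
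\[
\var(F_R[4])=2\pi a\gamma(0)\log R+{\rm const}+O(R^{-1}\log R).
\]
Finally, \eqref{e:NPR} for a disc shows that $2\pi a=\alpha_d$.
\end{proof}

\section{Fourth chaotic components}\label{s:four}

Write $k=k_4$, so that $\|k\|^2\le C\log R$. Let $K$ be the tensor $k$ viewed as a self-adjoint operator on $\HH^{\otimes2}$. We identify Hilbert--Schmidt operators on $\HH^{\otimes2}$ with four-tensors, and extend $I_4$ and $\Gamma$ to complex tensors by linearity.

\subsection{An approximate product rule}

\begin{lemma}\label{l:tau}
The norm $\tau$ of the map $\HH\ni u\mapsto k\otimes_1u\in\HH^{\otimes3}$ is at most $CR^{-1/4}$.
\end{lemma}

\begin{proof}
The Agmon--H\"ormander inequality \cite[Theorem 7.1.26]{H} states that
\[
\int_{|x|\le r}\Big|\int_{\mathbb S^1}e^{i\la x,\theta\ra}a(\theta)d\theta\Big|^2dx\le Cr\|a\|_2^2 .
\]
Thus $\int|\ph_R(x)|^2|V_x^*u|^2dx\le CR\|u\|^2$. Since $\int_{|z|\le2MR}|\rho|^3\le CR^{1/2}$, we get
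\[
\|k\otimes_1u\|^2\le\frac C{R^2}\iint|\ph_R(x)\ph_R(y)||V_x^*u||V_y^*u||\rho(x-y)|^3dxdy\le CR^{-1/2}\|u\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:prod}
Uniformly in $t\in\R$, with $\Lambda=K^2(1-12itK)^{-1}$,
\begin{align*}
\big\|\Gamma(I_4(k),I_4(k))-24\|k\|^2-36I_4(K^2)\big\|_2&\le CR^{-1/7},\\
\big\|\Gamma(I_4(\Lambda),I_4(k))-24\tr(\Lambda K)-12I_4(\Lambda K)\big\|_2&\le CR^{-1/7}.
\end{align*}
\end{lemma}

\begin{proof}
For symmetric $u\in\HH^{\otimes4}$, the product formula \cite[Theorem 2.7.10]{NP} gives
\[
\Gamma(I_4(u),I_4(k))=4I_6(u\otimes_1k)+36I_4(u\otimes_2k)+72I_2(u\otimes_3k)+24\la u,k\ra .
\]
Both $\|u\otimes_1k\|$ and $\|u\otimes_3k\|$ are at most $\tau\|u\|$. The choice $u=k$ proves the first bound.

Write $K=\sum_j\mu_je_j\otimes e_j$, with $\mu_j\neq0$ and with orthonormal symmetric $e_j\in\HH^{\otimes2}$. Then $\Lambda=\sum_jm_je_j\otimes e_j$ with $|m_j|\le\mu_j^2$, so that $\|\Lambda\|\le\|k\|^2$. The symmetrization of $\Lambda$ is $u=(\Lambda+\Lambda'+\Lambda'')/3$, where $\Lambda'_{ab,cd}=\Lambda_{ac,bd}$ and $\Lambda''_{ab,cd}=\Lambda_{ad,bc}$. Consequently $u\otimes_2k=(\Lambda K+2\Lambda'K)/3$, and it remains to bound the Hilbert--Schmidt norm of $\Lambda'K$.

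For unit vectors $f,f'\in\HH$ we have
\[
|\la e_j,f\otimes f'\ra|=|\mu_j|^{-1}|\la k,e_j\otimes f\otimes f'\ra|\le\tau/|\mu_j| .
\]
So $e_j$, as an operator on $\HH$, has norm at most $\tau/|\mu_j|$. The $j$th summand of $\Lambda'$ is $m_j$ times the tensor square of this operator, and therefore has operator norm at most $\tau^2$.

Let $\eta>0$. At most $\|k\|^2/\eta^2$ indices satisfy $|\mu_j|>\eta$. The summands of $\Lambda'$ with $|\mu_j|\le\eta$ add up to a tensor of Hilbert--Schmidt norm at most $\eta\|k\|$. Hence
\[
\|\Lambda'K\|\le\tau^2\eta^{-2}\|k\|^3+\eta\|k\|^2 .
\]
Take $\eta=R^{-1/6}$ and use Lemma \ref{l:tau}.
\end{proof}

\subsection{The limiting operator}

We write $s_j(\cdot)$ for singular values and $\|\cdot\|_{\mathcal S_p}$ for Schatten norms. Two operators are called \emph{isospectral} if they have the same non-zero eigenvalues, with multiplicities.

\begin{proposition}\label{p:A}
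There are self-adjoint operators $A_R'$ and $A'$ on a common Hilbert space, isospectral to $12K$ and $A$ respectively, such that
\[
s_j(A_R')+s_j(A')\le Cj^{-1/2},\qquad \|A_R'-A'\|_{\mathcal S_3}\le CR^{-1/12}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: factorization.} Fix a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $\{|x|\le M\}$, and view $c_4$ as an $n^2\times n^2$ matrix. Define $T_R:\HH^{\otimes2}\to L^2(\R^2;\R^{n^2})$ by
\[
(T_Ru)(y)=R^{1/2}\chi(y)(V_{Ry}^*)^{\otimes2}u ,
\]
and complexify both spaces. Then $K=T_R^*\ph c_4T_R$. By polar decomposition, $12K$ is isospectral to
\[
A_R':=12S_R^{1/2}\ph c_4S_R^{1/2},\qquad S_R:=T_RT_R^* .
\]
The kernel of $S_R$ is $\chi(y)R\rho(R(y-y'))^{\otimes2}\chi(y')$. Write $\Op(a)$ for the Fourier multiplier with symbol $a$. The change of variables $\xi=R(\theta+\theta')$ shows that $S_R=\chi\Op(a_R)\chi$, where
\[
a_R(\xi)=1_{\{|\xi|<2R\}}\frac{\Pi(\theta_+)\otimes\Pi(\theta_-)+\Pi(\theta_-)\otimes\Pi(\theta_+)}{|\xi|\sqrt{1-|\xi|^2/4R^2}},\qquad
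\theta_\pm=\frac{\xi}{2R}\pm\sqrt{1-\frac{|\xi|^2}{4R^2}}\;\omega ,
\]
and $\omega=\omega_\xi=\xi^\perp/|\xi|$. Put
\[
a(\xi)=\frac{\Pi(\omega)\otimes\Pi(-\omega)+\Pi(-\omega)\otimes\Pi(\omega)}{|\xi|},\qquad
S=\chi\Op(a)\chi,\qquad A':=12S^{1/2}\ph c_4S^{1/2}.
\]

\emph{Step 2: convergence.} The sets $\{|a_R|>y\}$ and $\{|a|>y\}$ have area at most $Cy^{-2}$, for all $y>0$. Split either symbol at height $y$. The lower part gives an operator of norm at most $Cy$. The upper part has $L^1$ norm at most $C/y$, and so gives an operator of trace norm at most $C/y$. With $y=j^{-1/2}$ we obtain
\[
s_j(S_R)+s_j(S)\le Cj^{-1/2}.
\]
The same bound follows for $A_R'$, $A'$ and $S_R-S$.

For any symbol $p$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\|\chi\Op(p)\chi\|_{\rm op}\le C\big\||p|*|\widehat\chi|\big\|_\infty .
\]
Moreover,
\[
|a_R(\xi)-a(\xi)|\le CR^{-1}+CR^{-1/2}(2R-|\xi|)^{-1/2}1_{\{R<|\xi|<2R\}} ,
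\]
and the right-hand side has integral $O(R^{-1/2})$ over every unit disc. So $s_j(S_R-S)\le C\min(j,R)^{-1/2}$ for $j\le R$, and $s_j(S_R-S)\le Cj^{-1/2}$ for $j>R$ as before; more precisely, $s_j(S_R-S)\le C\max(j,R)^{-1/2}$ for all $j$. This yields $\|S_R-S\|_{\mathcal S_3}\le CR^{-1/6}$. For non-negative operators one has
\[
\|S_R^{1/2}-S^{1/2}\|_{\mathcal S_6}^2\le\|S_R-S\|_{\mathcal S_3},
\]
by the Birman--Koplienko--Solomyak inequality (see \cite{Ando}). H\"older's inequality now gives $\|A_R'-A'\|_{\mathcal S_3}\le CR^{-1/12}$.

\emph{Step 3: reduction to a Hessian.} Identify $\mathbb C^{n^2}$ with the $n\times n$ matrices, and let $\mathcal P$ be the projection onto symmetric matrices. Since $c_4=\mathcal Pc_4\mathcal P$, replacing $a$ by $\mathcal Pa\mathcal P$ does not change the non-zero spectrum of $A'$.

Let $\varsigma$ run over an orthonormal basis of the Hermitian $d\times d$ matrices. We take $\varsigma=1$ if $d=1$, and the identity and the three Pauli matrices, divided by $\sqrt2$, if $d=2$. Then $\Pi(\omega)\otimes\Pi(-\omega)$ is the sum of the rank-one operators associated with the vectors $\varsigma\otimes\zeta(\omega)\zeta(\omega)^*$. It follows that
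\[
\mathcal Pa(\xi)\mathcal P=\frac2{|\xi|}\sum_\varsigma w_\varsigma(\omega)w_\varsigma(\omega)^*,\qquad
w_\varsigma(\omega):={\rm Re}\big(\varsigma\otimes\zeta(\omega)\zeta(\omega)^*\big).
\]
Using polar decomposition again and passing to Fourier variables, we see that $A'$ is isospectral to the operator on $L^2(\R^2;\mathbb C^{d^2})$ with kernel
\begin{equation}\label{e:kernel}
\frac{\widehat\ph(\xi-\eta)}{(2\pi)^2\sqrt{|\xi||\eta|}}\;
24\big\la w_\varsigma(\omega_\xi),c_4w_{\varsigma'}(\omega_\eta)\big\ra .
\end{equation}
Let $\mathcal I(\Sigma)$ be the integral of $g$ against the centered Gaussian density with covariance $\Sigma$. Thus $\mathcal I(I)$ is $1/(2\sqrt2)$ if $d=1$ and $1/(4\pi)$ if $d=2$. By the heat equation,
\[
24\la w,c_4w'\ra=4\,\mathcal I''(w,w'),
\]
where $\mathcal I''$ is the Hessian of $\mathcal I$ at the identity.

\emph{Step 4: computation of the Hessian.} The function $\mathcal I$ is invariant under rotations of the plane, and under $GL_d(\R)$ acting on the $d$ fields. For $d=2$, the maps $\widehat b\mapsto-\widehat b$ and $b\leftrightarrow\widehat b$ act on the four matrices $\varsigma$ by four distinct pairs of signs. So \eqref{e:kernel} vanishes when $\varsigma\ne\varsigma'$.

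If $\varsigma$ is real, then $w_\varsigma(\omega)=\varsigma\otimes I_3+\varsigma\otimes\mathsf J_\omega$, where $\mathsf J_\omega={\rm diag}(0,2\omega\omega^T-I_2)$. The first summand does not contribute to the Hessian. Indeed, $\mathcal I(I+\eps\varsigma\otimes I_3)$ is constant, and a rotation by $\pi/2$ changes the sign of $\mathsf J_\omega$. By rotation invariance and the symmetry of $\mathcal I''$, what remains is a multiple of $\cos2(\arg\xi-\arg\eta)$. If $\varsigma$ is imaginary, then $w_\varsigma(\omega)$ is linear in $\omega$, and we get a multiple of $\cos(\arg\xi-\arg\eta)$.

It remains to expand $\mathcal I(I+\eps w)/\mathcal I(I)$, where $w=\varsigma\otimes\mathsf J_\omega$ for real $\varsigma$, and $w=w_\varsigma(\omega)$ for imaginary $\varsigma$.
\begin{itemize}
\item For $d=1$, the ratio is the angular mean of $\sqrt{1+\eps\cos2\beta}$, that is, $1-\eps^2/16+O(\eps^3)$.
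\item For $\varsigma=I_2/\sqrt2$, the ratio is $\sqrt{1-\eps^2/2}$.
\item For imaginary $\varsigma$, condition on $u=\widehat u=0$. Then $v$ and $\widehat v$ are independent with covariance $I_2-\eps^2\omega\omega^T$, and the ratio is $\sqrt{1-\eps^2}$.
\item The two real traceless matrices are conjugate by a rotation. For both, with $y=\eps/\sqrt2$, the ratio is
\[
\E\big|(1+y)Z_1Z_2-(1-y)Z_3Z_4\big|=\E\big|(1+y\cos\beta_1)\mathcal E_1-(1-y\cos\beta_2)\mathcal E_2\big| ,
\]
where the $\mathcal E_i$ are standard exponential variables and the $\beta_i$ are uniform angles, all independent. Since $\E|p\mathcal E_1-q\mathcal E_2|=(p^2+q^2)/(p+q)$ for $p,q>0$, the ratio is $1+\eps^2/8+O(\eps^3)$.
\end{itemize}
The corresponding values of $4\mathcal I''(w,w)/\mathcal I(I)$ are $-\frac12$, $-2$, $-4$ and $1$. Hence \eqref{e:kernel} is the kernel of the operator $A$ in \eqref{e:A}.
\end{proof}

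\section{Higher order chaotic components}\label{s:high}

For $0<s\le1$, put $G_s=P_sG$. We first show that $G_s$ approximates $G$ at a polynomial rate. We then show that $G_s$ is almost Gaussian and almost independent of the fourth chaos, with a loss that is polynomial in $1/s$.

\subsection{Smoothing}

The next lemma is proved in Appendix \ref{a:OU}.

\begin{lemma}\label{l:OU}
For a unit square $Q$, one has $\|\nu(Q)-P_s\nu(Q)\|_2\le Cs^\delta$.
\end{lemma}

\begin{lemma}\label{l:smooth}
One has $\|G-G_s\|_2\le C(s^\delta+R^{-1/2})$. If $\ph_R$ is constant on each square of the lattice $\mathbb Z^2$, then $\|G-G_s\|_2\le Cs^\delta\|\ph\|_2$.
\end{lemma}

\begin{proof}
For a lattice square $Q$, let $\Xi_Q$ be the projection of $(1-P_s)\nu(Q)$ onto the chaoses of order at least six. Lemma \ref{l:OU} gives $|\E[\Xi_Q\Xi_{Q'}]|\le Cs^{2\delta}$ for all $Q,Q'$. If $Q$ and $Q'$ do not touch, then \eqref{e:rho}, \eqref{e:Cq} and $1-e^{-qs}\le qs$ give
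\[
|\E[\Xi_Q\Xi_{Q'}]|\le Cs^2\,{\rm dist}(Q,Q')^{-3}.
\]
These bounds are summable in $Q'$, and the second assertion follows.

In general, replace $\ph_R$ by its average on each square. By \eqref{e:BV}, the difference has squared $L^2$ norm $O(R)$. Since $\mu_G$ is finite, this changes $G$ and $G_s$ by $O(R^{-1/2})$ in $L^2(\P)$.
\end{proof}

\subsection{Four-point estimates}

\begin{lemma}\label{l:graph}
Let $\mathcal G$ be a connected multigraph on $\{1,2,3,4\}$, without loops, in which all degrees are at least $6$. Then, for every $x_1$,
\[
\int_{|x_i-x_1|\le2MR}\ \prod_{ij\in\mathcal G}\la x_i-x_j\ra^{-1/2}\,dx_2dx_3dx_4\le CR^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ be the edge vectors of a Euclidean minimal spanning tree of the four points, ordered by increasing length. All mutual distances are at least $|z_1|$. A point that is not an endpoint of $z_1$ is at distance at least $|z_2|$ from the other three. Deleting $z_3$ leaves two groups at distance $|z_3|$ from each other.

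Hence $\mathcal G$ has at least $12$ edges of length at least $|z_1|$, at least $6$ of length at least $|z_2|$, and at least one of length at least $|z_3|$. The integrand is therefore at most $\la z_1\ra^{-3}\la z_2\ra^{-5/2}\la z_3\ra^{-1/2}$. Integrate over $|z_i|\le4MR$, and sum over the finitely many ordered trees.
\end{proof}

\begin{lemma}\label{l:gamma}
One has $\var\big(\Gamma(G_s,G_s)\big)\le Cs^{-C}\|\ph\|_1R^{-1/2}$.
\end{lemma}

\begin{proof}
For a smooth function $h$ on $\R^n$, put
\[
\|h\|_{(m)}=\max_{|\beta|\le m}\sup_y\la y\ra^{-4}|\partial^\beta h(y)|,\qquad
\mathcal Th=\int_0^\infty e^{-u}P_u\nabla h\,du .
\]
Then $\|\mathcal Th\|_{(m)}\le C\|h\|_{(m+1)}$. Both $\nabla$ and $\mathcal T$ lower the Hermite rank by at most one. If $h$ is centered, then $h(y)=\la y,\mathcal Th(y)\ra-\dv\mathcal Th(y)$.

Let $Y_1,\dots,Y_4$ be jointly Gaussian vectors, each standard in $\R^n$. Let $h_i$ have Hermite rank at least $r_i\ge0$, and set $m=\sum_i r_i$. We claim that
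\begin{equation}\label{e:diag}
\Big|\E\prod_ih_i(Y_i)\Big|\le C_m\prod_i\|h_i\|_{(m)}\sum_{\mathcal G}\prod_{ij\in\mathcal G}|\Cov(Y_i,Y_j)| ,
\end{equation}
where $\mathcal G$ runs over the loopless multigraphs with at most $m$ edges and with $\deg(i)\ge r_i$ for all $i$. This is clear if $m=0$. If, say, $r_1\ge1$, Gaussian integration by parts gives
\[
\E\prod_ih_i(Y_i)=\sum_{j\ne1}\E\Big[\big\la\mathcal Th_1(Y_1),\Cov(Y_1,Y_j)\nabla h_j(Y_j)\big\ra\prod_{l\ne1,j}h_l(Y_l)\Big].
\]
Each term gains an edge $1j$, and the ranks at its two endpoints drop by at most one. So \eqref{e:diag} follows by induction on $m$.

Now $G_s=R^{-1}\int\ph_R(x)h(X(x))dx$, where $h$ is $P_sg$ minus its Hermite components of degree at most four. This function has rank at least six, and Mehler's formula gives $\|h\|_{(20)}\le Cs^{-C}$. With $Y_i=X(x_i)$, we have
\[
\Gamma(G_s,G_s)=R^{-2}\iint\ph_R(x_1)\ph_R(x_2)\big\la\mathcal Th(Y_1),\rho(x_1-x_2)\nabla h(Y_2)\big\ra dx_1dx_2 .
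\]
Its variance involves covariances between $h_1(Y_1)h_2(Y_2)$ and $h_3(Y_3)h_4(Y_4)$, where the $h_i$ are components of $\mathcal Th$ or $\nabla h$ and have rank at least five.

Multiply the covariances between $(Y_1,Y_2)$ and $(Y_3,Y_4)$ by $\lambda\in[0,1]$, and differentiate $\E\prod_i h_i(Y_i)$ in $\lambda$. The covariance above becomes an integral over $\lambda$ of a finite sum of terms. Each term contains an entry of $\rho(x_i-x_j)$ with $i\le2<j$, and has one additional derivative on each of $h_i$ and $h_j$. Apply \eqref{e:diag} to each term. Together with the edges $12$, $34$ and $ij$, the resulting graphs are connected and have all degrees at least six. Lemma \ref{l:graph} bounds the variance by $Cs^{-C}R^{-4}\|\ph_R\|_1R^{3/2}$.
\end{proof}

\begin{lemma}\label{l:cross}
For every $U$ in the fourth chaos,
\[
\|\Gamma(U,G_s)\|_2+\|\Gamma(G_s,U)\|_2\le Cs^{-C}R^{-1/8}\|U\|_2 .
\]
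\end{lemma}

\begin{proof}
Write $U=I_4(u)$ with $u$ symmetric, and let $q\ge6$. By the product formula, $\la DI_q(k_q),DU\ra$ is a linear combination of the integrals $I_{q+4-2r}(k_q\otimes_ru)$, $1\le r\le4$, with coefficients $O(q^4)$. We have
\[
\|k_q\otimes_ru\|^2=\la k_q\otimes_{q-r}k_q,u\otimes_{4-r}u\ra\le\|k_q\otimes_{q-r}k_q\|\,\|u\|^2 .
\]
Writing $\rho_{ij}=\rho(x_i-x_j)$ and using $|\rho|\le1$, we obtain from Lemma \ref{l:graph} that
\[
\|k_q\otimes_{q-r}k_q\|^2\le\frac{\|c_q\|^4}{R^4}\int\prod_i|\ph_R(x_i)|\,|\rho_{12}|^{6-r}|\rho_{23}|^r|\rho_{34}|^{6-r}|\rho_{41}|^r\,dx\le C\|c_q\|^4R^{-1/2}.
\]
As $q!\|c_q\|^2\le Cq$, it follows that $\|\la DI_q(k_q),DU\ra\|_2\le Cq^CR^{-1/8}\|U\|_2$. Multiply by $e^{-qs}$ and sum over $q$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{The characteristic function}

In this subsection and the next, $\ph$ is as in Theorem \ref{t:law}.

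\begin{proposition}\label{p:cf}
For every sufficiently small $\epsilon>0$,
\begin{equation}\label{e:cf}
\big|\E[e^{itF_R}]-e^{-\sigma_R^2t^2/2}\Phi(t)\big|\le C|t|R^{-\epsilon},\qquad|t|\le R^\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $t\ge0$. Let $s$ be a small negative power of $R$, and set $\widetilde F=I_4(k)+G_s$. If the power is small enough, then the bounds in Lemmas \ref{l:smooth}, \ref{l:gamma} and \ref{l:cross} are all $O(R^{-\delta})$. With Lemma \ref{l:var}, this gives
\[
\|F_R-\widetilde F\|_2+|\sigma_R^2-\var(\widetilde F)|\le CR^{-\delta}.
\]
So it suffices to study $\psi(t)=\E[e^{it\widetilde F}]$. By integration by parts and Lemmas \ref{l:prod}, \ref{l:gamma} and \ref{l:cross},
\begin{equation}\label{e:ode1}
\psi'(t)=-t\,\E\big[\Gamma(\widetilde F,\widetilde F)e^{it\widetilde F}\big]
=-t\sigma_R^2\psi(t)-36t\,\E\big[I_4(K^2)e^{it\widetilde F}\big]+O(tR^{-\delta}).
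\end{equation}
Let $\Lambda$ be as in Lemma \ref{l:prod}, and recall that $\|\Lambda\|\le C\log R$. A second integration by parts gives
\begin{align*}
\E\big[I_4(\Lambda)e^{it\widetilde F}\big]
&=it\,\E\big[\Gamma(I_4(\Lambda),\widetilde F)e^{it\widetilde F}\big]\\
&=24it\tr(\Lambda K)\psi(t)+12it\,\E\big[I_4(\Lambda K)e^{it\widetilde F}\big]+O(tR^{-\delta}).
\end{align*}
Since $\Lambda-12it\Lambda K=K^2$, this says that
\[
\E\big[I_4(K^2)e^{it\widetilde F}\big]=24it\tr(\Lambda K)\psi(t)+O(tR^{-\delta}).
\]
Next, by Proposition \ref{p:A}, the resolvent identity and H\"older's inequality,
\[
12^3\tr(\Lambda K)=\tr\big(A_R'^{\,3}(1-itA_R')^{-1}\big)=\tr\big(A^3(1-itA)^{-1}\big)+O\big((1+t)R^{-1/12}\big).
\]
Substitute into \eqref{e:ode1} and note that $36\cdot24=12^3/2$. We find
\[
\psi'(t)=-\vartheta(t)\psi(t)+O\big((1+t)^3R^{-\delta}\big),\qquad
\vartheta(t)=\sigma_R^2t+\frac{it^2}2\sum_j\frac{\lambda_j^3}{1-it\lambda_j}.
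\]
The solution of the unperturbed equation with initial value $1$ is $e^{-\sigma_R^2t^2/2}\Phi(t)$. Because $|\lambda_j|\le Cj^{-1/2}$,
\[
{\rm Re}\,\vartheta(t)=t\Big(\sigma_R^2-\frac12\sum_j\frac{t^2\lambda_j^4}{1+t^2\lambda_j^2}\Big)\ge t\big(\sigma_R^2-C\log(2+t)\big).
\]
By \eqref{e:var}, this is non-negative for $t\le R^\epsilon$ when $\epsilon$ is small. Variation of constants then bounds the difference of the two solutions by $Ct(1+t)^3R^{-\delta}$. This gives \eqref{e:cf} as soon as $4\epsilon\le\delta$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:law} and Theorem \ref{t:rate}}

The total variation estimate requires one more lemma, proved in Appendix \ref{a:TV}.

\begin{lemma}\label{l:TV}
Let $d=1$. For $0<\eta<1$ and every $\psi\in C^1(\R)$ with $\psi$ and $\psi'$ bounded,
\[
|\E[\psi'(F_R)]|\le C\eta^{-2}\|\psi\|_\infty+C\big(\eta^{1/2}+\eta^{-1}R^{-1/6}\big)\|\psi'\|_\infty .
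\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:law}]
Relation \eqref{e:var} is part of Lemma \ref{l:var}. Since $\sum_{j\le N}\lambda_j^2\le C(1+\log N)$, we can choose $\epsilon$ so small that \eqref{e:cf} holds and $\sum_{j\le N}\lambda_j^2\le\sigma_R^2$. Then $Y_R$ has a Gaussian summand of variance at least $\sigma_R^2/2$, and in particular a uniformly bounded density. Let $\Phi_N$ be the product of the first $N$ factors in \eqref{e:Phi}. We have
\begin{equation}\label{e:Ycf}
\E[e^{itY_R}]=e^{-\sigma_R^2t^2/2}\Phi_N(t),\qquad
|\E[e^{itY_R}]|\le e^{-\sigma_R^2t^2/4}\qquad(t\in\R).
\end{equation}
The logarithm of $\Phi/\Phi_N$ is $O(|t|^3N^{-1/2})$. So, for $|t|\le N^{1/8}$, the characteristic functions of $F_R$ and $Y_R$ differ by $O(|t|N^{-1/4})$. Esseen's smoothing inequality \cite[Section XVI.3]{Feller} gives $d_K(F_R,Y_R)\le CN^{-1/8}$.

The distance $d_W$ is the $L^1$ distance between distribution functions. By Chebyshev's inequality, $d_W\le2xd_K+C\sigma_R^2/x$ for every $x>0$. Thus $d_W(F_R,Y_R)\le CR^{-\delta}$, where we may assume $\delta\le1/2$.

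Let $d=1$. Apply Lemma \ref{l:TV} to $\psi(x)=\int_x^{x+y}f$, where $f$ is continuous and $|f|\le1$. This bounds $d_{TV}(F_R+y,F_R)$. Averaging over $y=aZ$, with $Z$ independent of everything else, we get
\[
d_{TV}(F_R+aZ,F_R)\le C\big(a\eta^{-2}+\eta^{1/2}+\eta^{-1}R^{-1/6}\big).
\]
Also $d_{TV}(F_R+aZ,Y_R+aZ)\le Cd_W(F_R,Y_R)/a$ and $d_{TV}(Y_R+aZ,Y_R)\le Ca$. The choice $a=R^{-\delta/2}$, $\eta=a^{1/3}$ completes the proof of \eqref{e:poly}.

Finally, on a fixed disc around the origin, the functions $\Phi_N$ are analytic, uniformly bounded, and within $O(|t|^3N^{-1/2})$ of $\Phi$. Use Taylor's formula for $|t|\le c\sigma_R$, and \eqref{e:Ycf} for $|t|>c\sigma_R$. This gives
\[
\Big|\E[e^{itY_R/\sigma_R}]-e^{-t^2/2}\Big(1+\sum_{l=3}^mp_l\frac{(it)^l}{\sigma_R^l}\Big)\Big|\le C_m\sigma_R^{-m-1}|t|e^{-t^2/8},\qquad t\in\R .
\]
Fourier inversion proves \eqref{e:edge} for $Y_R$, and hence for $F_R$ by \eqref{e:poly}. It also shows that the density of $Y_R/\sigma_R$ is
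\begin{equation}\label{e:dens}
\mathfrak n(x)\Big(1+\frac{\kappa}{6\sigma_R^3}H_3(x)\Big)+O(\sigma_R^{-4}),
\end{equation}
uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Expanding the cosine in the kernel of $\BB_\ell$ shows that $\la\BB_\ell f,f\ra$ is the sum of the integrals over $\D$ of the squared moduli of the unitary inverse Fourier transforms of
\[
|\xi|^{-1/2}\cos(\ell\arg\xi)f(\xi)\quad\text{and}\quad|\xi|^{-1/2}\sin(\ell\arg\xi)f(\xi).
\]
So $\BB_\ell\ge0$. For compactly supported $f$ these transforms are analytic, so $\BB_\ell\ne0$ because $\area(\D)>0$. Therefore
\[
\kappa=-\frac{\tr\BB_2^3}{(4\sqrt2)^3}<0\quad(d=1),\qquad
\kappa=-\frac{64\tr\BB_1^3+6\tr\BB_2^3}{(4\pi)^3}<0\quad(d=2).
\]

By \eqref{e:poly}, we may replace $W_E=F_R/\sigma_R$ by $Y_R/\sigma_R$. This variable has bounded moments of all orders, by hypercontractivity. Splitting at $|x|=\sigma_R^{1/2}$, we see that the errors in \eqref{e:dens}, and in \eqref{e:edge} for $Y_R$ with $m=3$, are $O(\sigma_R^{-7/2})$ in $L^1(\R)$. Hence $d_K$, $d_W$ and $d_{TV}$ are asymptotic to $|\kappa|/(6\sigma_R^3)$ times, respectively,
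\[
\sup|H_2|\mathfrak n=\frac1{\sqrt{2\pi}},\qquad
\int|H_2|\mathfrak n=\frac4{\sqrt{2\pi e}},\qquad
\frac12\int|H_3|\mathfrak n=\frac{1+4e^{-3/2}}{\sqrt{2\pi}}.
\]
It remains to use \eqref{e:var} and $\log R\sim\frac12\log E$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sheet}}\label{ss:sheet}

Indicators of rectangles in $[0,2]^2$ satisfy the assumptions of Section \ref{s:chaos} with $M=8$. Write $F_R(\mathbf t)$ and $G(\mathbf t)$ for the variables associated with $1_{\D_{\mathbf t}}$. Theorem \ref{t:law}, applied to linear combinations of these indicators, gives the convergence of finite-dimensional distributions.

By Lemma \ref{l:var} and hypercontractivity, for every $p\ge2$,
\[
\E\big|F_R(\mathbf t)[4]-F_R(\mathbf t')[4]\big|^p\le C_p\big(|\mathbf t-\mathbf t'|\log R\big)^{p/2}.
\]
So $F_R(\cdot)[4]/\sqrt{\log R}$ is tight in $C([0,2]^2)$, by Kolmogorov's criterion. It suffices to prove that
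\begin{equation}\label{e:sup}
\sup_{\mathbf t\in[0,1]^2}\big|F_R(\mathbf t)-F_R(\mathbf t)[4]\big|\big/\sqrt{\log R}\longrightarrow0\quad\text{in probability}.
\end{equation}

Choose $J$ with $R\le2^J<2R$, and let $\mathbb G=R^{-1}\{0,\dots,2^J\}^2$. If $\mathbf t^-\le\mathbf t\le\mathbf t^+$ are opposite corners of the cell of $\mathbb G$ containing $\mathbf t$, then the positivity of $\nu$ gives
\[
F_R(\mathbf t^-)-C\le F_R(\mathbf t)\le F_R(\mathbf t^+)+C .
\]
In view of the tightness just proved, we may restrict the supremum in \eqref{e:sup} to $\mathbb G$. For the second chaos, Lemma \ref{l:var} and hypercontractivity in $L^{16}$ give $\E\max_{\mathbb G}|F_R(\mathbf t)[2]|\le CR^{-1/8}$. We finish by proving the maximal inequality
\begin{equation}\label{e:max}
\E\max_{\mathbf t\in\mathbb G}|G(\mathbf t)|\le C .
\end{equation}

For $0\le i,j\le J$, let $\mathcal R_{ij}$ be the partition of $[0,2^J/R]^2$ into rectangles with sides $2^i/R$ and $2^j/R$. Each has area $a_{ij}=2^{i+j}/R^2$, and there are at most $4/a_{ij}$ of them. Up to null sets, each $\D_{\mathbf t}$ with $\mathbf t\in\mathbb G$ is a disjoint union of at most one rectangle from each $\mathcal R_{ij}$. Hence
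\[
\max_{\mathbb G}|G(\mathbf t)|\le\sum_{i,j}\max_{Q\in\mathcal R_{ij}}|G(1_Q)| .
\]
The second part of Lemma \ref{l:smooth} gives
\[
\E\max_{Q\in\mathcal R_{ij}}|(G-G_s)(1_Q)|\le\Big(\sum_{Q\in\mathcal R_{ij}}Cs^{2\delta}a_{ij}\Big)^{1/2}\le Cs^\delta .
\]
Next, the identity $\E[G_s^4]=3\E[G_s^2\Gamma(G_s,G_s)]$ and the Cauchy--Schwarz inequality imply
\[
\E[G_s^4]\le6\E[G_s^2]^2+9\var\big(\Gamma(G_s,G_s)\big).
\]
By Lemmas \ref{l:var} and \ref{l:gamma}, it follows that
\[
\sum_{Q\in\mathcal R_{ij}}\E[G_s(1_Q)^4]\le C\big(a_{ij}+s^{-C}R^{-1/2}\big).
\]
Altogether,
\[
\E\max_{\mathbb G}|G(\mathbf t)|\le C\sum_{i,j}a_{ij}^{1/4}+CJ^2\big(s^\delta+s^{-C}R^{-1/8}\big).
\]
The first sum is a bounded geometric series. The second term tends to zero if $s$ is a small negative power of $R$. This proves \eqref{e:max}.\qed

\appendix
\section{Proof of Lemma \ref{l:OU}}\label{a:OU}

Let $\Psi=b$ if $d=1$, and $\Psi=(b,\widehat b)$ if $d=2$. Let $\Psi'=e^{-s}\Psi+\sqrt{1-e^{-2s}}\,\widetilde\Psi$, where $\widetilde\Psi$ is an independent copy of $\Psi$, and let $\nu'$ be the nodal measure of $\Psi'$. Partition $Q$ into squares $Q_i$ of side $r$, where $1/r$ is an integer. By Mehler's formula,
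\[
\|\nu(Q)-P_s\nu(Q)\|_2^2\le\sum_q(1-e^{-qs})\|\nu(Q)[q]\|_2^2=\sum_{i,j}\Delta_{ij},
\]
where $\Delta_{ij}=\E[\nu(Q_i)\nu(Q_j)]-\E[\nu(Q_i)\nu'(Q_j)]$.

By \eqref{e:rho} and \eqref{e:Cq}, the pairs of squares that do not touch contribute at most
\[
C\sum_qq^2s(1-cr^p)^q\le Csr^{-3p}.
\]
For distinct touching squares, and also for $i=j$ when $d=1$, we drop the second expectation in $\Delta_{ij}$. By \eqref{e:KR}, these pairs contribute at most $\int_{|z|\le3r}\mathfrak m\le Cr$.

There remain the diagonal terms for $d=2$. Put $N_i=\nu(Q_i)$ and $N_i'=\nu'(Q_i)$. We have
\[
\E[N_i]-\P(N_i=1)\le\E[N_i(N_i-1)],\qquad
\E[N_iN_i']\ge\P(N_i=1)-\P(N_i=1,N_i'=0).
\]
Therefore
\[
\Delta_{ii}\le2\E[N_i(N_i-1)]+\P(N_i=1,N_i'=0).
\]
The factorial moments add up to $O(r)$, again by \eqref{e:KR}.

Almost surely, the zeros of $\Psi$ are nondegenerate and avoid $\partial Q_i$. So on the event $\{N_i=1,N_i'=0\}$, the map $\Psi$ has degree $\pm1$ on $Q_i$, while $\Psi'$ has no zero there. By homotopy invariance of the degree, $|\Psi|\le|\Psi-\Psi'|$ at some point of $\partial Q_i$. By Markov's inequality, outside an event of probability $O(s^{1/12})$ we have
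\[
\sup_Q|\Psi-\Psi'|\le s^{1/4},\qquad\sup_Q|\nabla\Psi|\le s^{-1/12}.
\]
Then $|\Psi|\le2s^{1/6}$ at some point of a fixed $s^{1/4}$-net of $\partial Q_i$. This has probability at most $Cs^{-1/4}s^{1/3}=Cs^{1/12}$. In total,
\[
\sum_{i,j}\Delta_{ij}\le C\big(r+sr^{-3p}+r^{-2}s^{1/12}\big).
\]
Taking $r$ comparable to a small positive power of $s$ concludes the proof.\qed

\section{Proof of Lemma \ref{l:TV}}\label{a:TV}

We differentiate the nodal length along a slightly anisotropic deformation of the field, and show that the derivative is close to a nondegenerate element of the second chaos.

\medskip
\noindent\emph{Step 1: regularization.} Let $\delta_\eps$ be a smooth, even, unimodal probability density supported in $[-\eps,\eps]$. Let $\ph^\eps$ be a mollification of $\ph$, and let $F^\eps$ be the centered version of
\[
R^{-1}\int\ph^\eps_R\,\delta_\eps(b)|\nabla b|\,dx .
\]
Then $F^\eps\to F_R$ in $L^1(\P)$ as $\eps\to0$. Indeed, $\delta_\eps$ is a mixture of uniform densities, so for the indicator of a disc as weight this follows from \cite[Lemma 3.3]{NPR}. General weights follow by density, because $\E|\int f\delta_\eps(b)|\nabla b||\le C\|f\|_1$. It is thus enough to prove the lemma for $F^\eps$, uniformly in $\eps$ small enough depending on $R$. We drop the superscript from $\ph^\eps$.

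\medskip
\noindent\emph{Step 2: the derivative.} Put
\[
v=\sqrt2\nabla b,\qquad p=\sqrt2(\partial_1^2-\partial_2^2)b,\qquad q=2\sqrt2\,\partial_1\partial_2b .
\]
At each point, $(b,v,p,q)$ is a standard Gaussian vector in $\R^5$. Its covariance matrix at separation $z$ is $O(\la z\ra^{-1/2})$. Write $b(x)=I_1(\mathsf e_x)$, where $\mathsf e_x(\theta)=e^{i\la x,\theta\ra}$.

Let $\mathsf B$ be the operator of multiplication by $-\sqrt2\cos(2\arg\theta)$ on $\HH$, compressed to the Fourier modes of order at most $C_0R$. Set $h(x)=I_1(\mathsf B\mathsf e_x)$. The Fourier coefficients of $\mathsf e_x$ have modulus $|J_m(|x|)|\le(|x|/2)^{|m|}/|m|!$. So, for $C_0$ large, $\|h(x)-p(x)\|_2\le C/R$ on the support of $\ph_R$.

Let $U=I_2(\mathsf B)/(2\sqrt R)$. As $\mathsf B$ is bounded and has rank $O(R)$, we have $\|U\|_2\le C$. Moreover, $\la DU,Db(x)\ra=h(x)/\sqrt R$. The vector field $\mathbf n=\nabla b/|\nabla b|$ is a.s.\ in $W^{1,1}_{\rm loc}$, because $\E[|\nabla^2b|/|\nabla b|]<\infty$. Hence
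\[
\la DU,DF^\eps\ra=R^{-3/2}\int\ph_R\la\mathbf n,\nabla(\delta_\eps(b)h)\ra\,dx
=-R^{-3/2}\int\delta_\eps(b)h\big(\ph_R\dv\mathbf n+\la\mathbf n,\nabla\ph_R\ra\big)dx .
\]
With $\beta=\arg v$, the Helmholtz equation gives
\[
-\dv\mathbf n=\frac b{\sqrt2|v|}+\frac{p\cos2\beta+q\sin2\beta}{2|v|}.
\]

We now make four simplifications, and record their cost in $L^1(\P)$.
\begin{itemize}
\item Dropping the term containing $\nabla\ph_R$ costs $O(R^{-1/2})$.
\item Replacing $h$ by $p$ costs $O(R^{-1/2})$, as one sees by regressing $h(x)-p(x)$ on $(b,v,p,q)(x)$.
\item Dropping $b/(\sqrt2|v|)$ costs $O(\eps R^{1/2})$.
\item Restricting the integral to $\{|v|\ge r\}$ costs $O(rR^{1/2})$.
\end{itemize}
Take $r=R^{-2/3}$ and $\eps\le r$. Up to $O(R^{-1/6})$ in $L^1(\P)$, the variable $\la DU,DF^\eps\ra$ equals
\begin{equation}\label{e:Theta}
R^{-3/2}\int\ph_R\,\Theta\,dx,\qquad
\Theta=\delta_\eps(b)\,p\,(p\cos2\beta+q\sin2\beta)\frac{1_{\{|v|\ge r\}}}{2|v|}.
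\end{equation}

\medskip
\noindent\emph{Step 3: the second chaos dominates.} The function $\Theta$ of $y=(b,v,p,q)$ is even. As a function of $v$, it is orthogonal to polynomials of degree at most one. So it is centered, and its second chaotic component is $a(v_1^2-v_2^2)$, with
\[
a=\tfrac18\,\E[\delta_\eps(b)]\,\E\big[|v|\cos^2(2\beta)1_{\{|v|\ge r\}}\big]\in[c,C].
\]
Let $\Xi=aR^{-3/2}\int\ph_R(v_1^2-v_2^2)dx$. The decay of covariances gives $\|\Xi\|_2\le C$. The spectral computation used in Lemma \ref{l:var} gives
\[
\var(\Xi)\ge c\int_{|\xi|<2R}|\widehat\ph(\xi)|^2\cos^2(2\arg\xi)\frac{d\xi}{|\xi|}\ge c .
\]

To bound the remaining chaoses in \eqref{e:Theta}, we partition the plane into unit squares. Mehler's formula and Minkowski's inequality give $\|P_1\Theta\|_2\le C\E[|\Theta|e^{|y|^2/4}]\le C$. So the $m$th component of $\Theta$ has variance at most $Ce^{2m}$. Consequently, for two squares at distance $\ell\ge C$, the chaoses of order at least four contribute a covariance $O(\ell^{-2})$.

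For closer squares we use the bound
\begin{equation}\label{e:near}
\E\Big[\Big(\int_Q|\Theta|\,dx\Big)^2\Big]\le C/r .
\end{equation}
To prove it, take $x,x'\in Q$, and let $v_\perp$ be the component of $v(x)$ orthogonal to $x'-x$. By symmetry and the inequality $2st\le s^2+t^2$,
\[
\E|\Theta(x)\Theta(x')|\le\E\Big[\delta_\eps(b(x))\delta_\eps(b(x'))\frac{(p(x)^2+q(x)^2)^2}{\max(r,|v_\perp|)^2}\Big].
\]
The variable $v_\perp$ is independent of $(b(x),b(x'),p(x),q(x))$, and $\E[\max(r,|v_\perp|)^{-2}]\le C/r$. Write $(b(x),b(x'))$ as a linear image of a standard Gaussian pair $\mathbf Z$. The determinant of this linear map is at least $c|x-x'|$. Also $\E[(p^2+q^2)^2\mid\mathbf Z]\le C\la\mathbf Z\ra^4$, and this polynomial factor is absorbed by the Gaussian density. Hence $\E|\Theta(x)\Theta(x')|\le C/(r|x-x'|)$, which gives \eqref{e:near}.

The chaoses of order at least four in \eqref{e:Theta} therefore have total variance at most $CR^{-1}(\log R+1/r)\le CR^{-1/3}$. We conclude that
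\begin{equation}\label{e:der}
\big\|\la DU,DF^\eps\ra-\Xi\big\|_1\le CR^{-1/6}.
\end{equation}

\medskip
\noindent\emph{Step 4: integration by parts.} Let $w(y)=y/(y^2+\eta^2)$, so that $|w|\le\eta^{-1}$ and $|w'|\le\eta^{-2}$. Since $LU=-2U$,
\[
\E\big[\psi'(F^\eps)w(\Xi)\la DU,DF^\eps\ra\big]=\E\big[\psi(F^\eps)\big(2Uw(\Xi)-w'(\Xi)\la DU,D\Xi\ra\big)\big].
\]
The right-hand side is at most $C\eta^{-2}\|\psi\|_\infty$ in absolute value. By the Carbery--Wright inequality \cite{CW}, a Gaussian polynomial $\Xi$ of degree two satisfies $\P(|\Xi|\le y\|\Xi\|_2)\le Cy^{1/2}$. Together with \eqref{e:der}, this gives
\[
\E\big|1-w(\Xi)\la DU,DF^\eps\ra\big|\le\E\Big[\frac{\eta^2}{\Xi^2+\eta^2}\Big]+\frac{CR^{-1/6}}\eta\le C\big(\eta^{1/2}+\eta^{-1}R^{-1/6}\big).
\]
The lemma follows from the last two displays.\qed

\begin{thebibliography}{99}\small
\bibitem{Ando} T. Ando. Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$. \emph{Math. Z.} 197 (1988).
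\bibitem{AP} J. Angst and G. Poly. On the absolute continuity of random nodal volumes. \emph{Ann. Probab.} 48 (2020).
\bibitem{Berry} M. V. Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. \emph{J. Phys. A} 35 (2002).
\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001).
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. Wiley, 1971.
\bibitem{GPS} L. Gass, G. Peccati and M. Stecconi. Scars in random waves and the FGF 1/2 universality class. arXiv:2606.07842.
\bibitem{HMP} R. Herry, D. Malicet and G. Poly. Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749.
\bibitem{H} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
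\bibitem{JKN} J. Jacod, E. Kowalski and A. Nikeghbali. Mod-Gaussian convergence: new limit theorems in probability and number theory. \emph{Forum Math.} 23 (2011).
\bibitem{MRW} D. Marinucci, M. Rossi and I. Wigman. The asymptotic equivalence of the sample trispectrum and the nodal length for random spherical harmonics. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).
\bibitem{NPV} M. Notarnicola, G. Peccati and A. Vidotto. Functional convergence of Berry's nodal lengths: approximate tightness and total disorder. \emph{J. Stat. Phys.} 190 (2023).
\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{NPopt} I. Nourdin and G. Peccati. The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.} 143 (2015).
\bibitem{NPR} I. Nourdin, G. Peccati and M. Rossi. Nodal statistics of planar random waves. \emph{Comm. Math. Phys.} 369 (2019). Numbering refers to the 2017 preprint, arXiv:1708.02281.
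\bibitem{NPoly} I. Nourdin and G. Poly. Convergence in total variation on Wiener chaos. \emph{Stochastic Process. Appl.} 123 (2013).
\bibitem{NZ} D. Nualart and H. Zhou. Total variation estimates in the Breuer--Major theorem. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021).
\bibitem{PS} G. Peccati and M. Stecconi. Nodal volumes as differentiable functionals of Gaussian fields. Preprint, 2024.
\bibitem{PV} G. Peccati and A. Vidotto. Gaussian random measures generated by Berry's nodal sets. \emph{J. Stat. Phys.} 178 (2020).
\bibitem{S} K. Smutek. Fluctuations of the nodal number in the two-energy planar Berry random wave model. arXiv:2402.18219.
\bibitem{T} A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980).
\bibitem{V} A. Vidotto. A note on the reduction principle for the nodal length of planar random waves. \emph{Statist. Probab. Lett.} 174 (2021).
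\end{thebibliography}

\end{document}
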